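\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Hall-MHD equations]{A short proof of local well-posedness for the
Hall-MHD equations with fractional magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inviscid Hall-magnetohydrodynamics (Hall-MHD) equations with magnetic
diffusion $(-\Delta)^\alpha$ are locally well-posed in $H^\sigma(\R^d)$ for
$\alpha>\frac12$ and $\sigma>1+\frac d2$, by a theorem of Chae, Wan and Wu.
This paper gives a short, self-contained proof. One symmetrization in Fourier
variables treats all five nonlinear terms together and reduces the energy
estimate to a bound for the square of a scalar function. No Littlewood-Paley
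decomposition, paraproduct or commutator lemma is needed. The argument also
shows that the solution is continuous in time with values in $H^\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the Hall-MHD system
\begin{equation}\label{HallMHD}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\partial_t B+u\cdot\nabla B+\nabla\times((\nabla\times B)\times B)
+(-\Delta)^\alpha B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0,\\
(u,B)|_{t=0}=(u_0,B_0)
\end{array}
\right.
\end{equation}
on $\R^d$, $d\ge2$. The unknowns are the velocity $u$, the magnetic field $B$
and the pressure $p$. We write $\Lambda^s$ for the Fourier multiplier with
symbol $|\xi|^s$, so that $(-\Delta)^\alpha=\Lambda^{2\alpha}$.

When $d=2$, the fields have three components and $\partial_3=0$, as is usual
for this system. When $d>3$, the curl and the cross product have no canonical
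meaning, and we allow any interpretation with the following familiar
properties: the curl is a formally symmetric, homogeneous first-order
differential operator with real constant coefficients and divergence-free
range, and the cross product is bilinear with $(a\times b)\cdot a=0$.

\vskip .1in
A kinetic derivation of the Hall-MHD equations is given in \cite{ADFL}. For
$\alpha=1$, local smooth solutions were constructed in \cite{CDL} and studied
further in \cite{CL}, while without magnetic diffusion the problem can be
ill-posed \cite{JO}. Chae, Wan and Wu \cite{CWW} reached the range
$\alpha>\frac12$. Later work on fractional diffusion covers rougher data in the
presence of viscosity \cite{Dai} and the electron MHD equations, in which $u$
is absent \cite{CJ,Peng,Wu}; see also \cite{Ye}. The proofs in
\cite{CWW,Dai,Peng,Wu} localize the equations to dyadic frequencies, split each
nonlinear term into paraproducts, and bound the pieces by commutator and
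Bernstein inequalities.

\vskip .1in
The following computation explains why these steps can be dropped for
\eqref{HallMHD}. Let $j=\nabla\times B$, $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and
$m(\xi)=\jb{\xi}^{2\sigma}$. Up to a constant factor, the Hall term
contributes
\[
\int_{\xi+\eta+\zeta=0} m(\zeta)\,
\big(\widehat j(\eta)\times\widehat B(\xi)\big)\cdot\widehat j(\zeta)
\]
to $\frac{d}{dt}\|B\|_{H^\sigma}^2$. The triple product changes sign when
$\eta$ and $\zeta$ are exchanged. Hence $m(\zeta)$ may be replaced by
$\frac12(m(\zeta)-m(\eta))$, which is $O(|\xi|\jb{\zeta}^{2\sigma-1})$ for
$|\eta|\le|\zeta|$. Each copy of $B$ now carries one derivative, and absolute
values can be taken. The resulting bound is
\[
C\,\|g^2\|_{H^{\sigma-\frac12}}\|g\|_{H^{\sigma-\frac12}},
\qquad\mbox{where}\quad \widehat g(\xi)=\jb{\xi}\,|\widehat B(\xi)|.
\]
It involves only $\sigma+\frac12$ derivatives of $B$, and the diffusion
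controls $\sigma+\alpha$. The other nonlinear terms have the same
antisymmetry and fit into the same computation.

\vskip .1in
This leads to a proof of the following result.

\begin{thm}\label{main}
Let $\alpha>\frac12$ and $\sigma>1+\frac d2$, and let
$u_0,B_0\in H^\sigma(\R^d)$ be divergence-free. There is a time $T_0>0$,
depending only on $\alpha,\sigma,d$ and $\|(u_0,B_0)\|_{H^\sigma}$, such that
\eqref{HallMHD} has exactly one solution
\[
(u,B)\in L^\infty([0,T_0];H^\sigma(\R^d)).
\]
This solution satisfies
\[
(u,B)\in C([0,T_0];H^\sigma(\R^d)),\qquad
\Lambda^\alpha B\in L^2([0,T_0];H^\sigma(\R^d)).
\]
In particular, $(u,B)\in C([0,T_0];H^{\sigma'})$ for all $\sigma'<\sigma$, and
$\|(u(t),B(t))\|_{H^\sigma}$ is a continuous function of $t$.
\end{thm}

Theorem \ref{main} contains \cite[Theorem 1.1]{CWW}, which asserts continuity
in $H^{\sigma'}$ and right continuity of the $H^\sigma$-norm. The overall plan
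comes from \cite{CWW}: show that the Hall term costs half a derivative, absorb
it by the diffusion, and construct the solution by Friedrichs' method (see
also \cite{FMRR,MB}). The cancellation in the Hall term was already used in
\cite{CDL}. The Fourier devices are known as well. Estimating a difference of
Sobolev weights by the mean value theorem is classical for transport terms
\cite{CF,FMRR}, and related arguments were applied to more singular
nonlinearities in \cite{CCCGW,CJ}. Symmetrized multipliers and truncated
weights are familiar from the $I$-method \cite{CKSTT}, and scalar quadratic
models with nonnegative Fourier transform appear in \cite{MS}.

What this paper adds is the reduction of the whole nonlinearity of
\eqref{HallMHD} to scalar products, together with a single stability estimate
that yields both uniqueness and convergence of the approximations for every
$\alpha>\frac12$. Our energy estimate has the coefficient
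$\|(u,B)\|_{H^\sigma}$ where the dyadic method gives the smaller
$\|(\nabla u,\nabla B)\|_{L^\infty}$. The theorem does not require that
refinement.

Section \ref{sec:bounds} proves the two {\it a priori} bounds for the
nonlinearity, and Section \ref{sec:proof} deduces Theorem \ref{main}. The
standard product inequalities on which both rely are proved in the appendix.

\section{A priori bounds}\label{sec:bounds}

In this section we write \eqref{HallMHD} as a single equation and estimate its
nonlinearity. The Fourier transform is unitary,
$\|f\|_{H^s}=\|\jb{\xi}^s\widehat f\|_{L^2}$, and $\langle\cdot,\cdot\rangle$
is the $L^2$ inner product. Let $X^s$ be the space of pairs of real
divergence-free fields in $H^s$, and let $\mathcal P$ be the orthogonal
projection of $L^2$ onto $X^0$. For $U=(u,B)$ and $V=(v,b)$, set
$AU=(0,\Lambda^{2\alpha}B)$ and
\[
Q(U,V)=\mathcal P\big(B\cdot\nabla b-u\cdot\nabla v,\ \
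B\cdot\nabla v-u\cdot\nabla b-\nabla\times((\nabla\times b)\times B)\big).
\]
If $s>1+\frac d2$, then $s>2$, and $H^{s-1}$ is an algebra by \eqref{prod}.
Thus
\begin{equation}\label{Qbd}
\|Q(U,V)\|_{L^2}\le\|Q(U,V)\|_{H^{s-2}}\le C\,\|U\|_{H^s}\|V\|_{H^s}.
\end{equation}

For $U\in L^\infty([0,T];X^\sigma)$, the system \eqref{HallMHD} in the sense
of distributions is equivalent to
\begin{equation}\label{eq}
\partial_tU+AU=Q(U,U),\qquad U(0)=U_0:=(u_0,B_0).
\end{equation}
Indeed, $\mathcal P$ eliminates the pressure from the first equation, and the
nonlinearity of the second is already divergence-free. Such a solution has
$\partial_tU\in L^\infty([0,T];H^{-2\alpha})$. By interpolation it has a
representative in $C([0,T];L^2)$, which we always use.

For $U,V$ and $W=(w,h)$ in $X^\sigma$, we have
\begin{align}
\langle Q(U,V),W\rangle
={}&\int\big((B\cdot\nabla b)\cdot w+(B\cdot\nabla v)\cdot h
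-(u\cdot\nabla V)\cdot W\big)\,dx\notag\\
&-\int((\nabla\times b)\times B)\cdot(\nabla\times h)\,dx.\label{form}
\end{align}
When $W=V$, the first integrand is the divergence of
$(b\cdot v)B-\frac12|V|^2u$ and the second is zero. So
$\langle Q(U,V),V\rangle=0$, and polarization gives
\begin{equation}\label{skew}
\langle Q(U,V),W\rangle=-\langle Q(U,W),V\rangle.
\end{equation}

So that the estimates apply directly to functions in $H^\sigma$, we use the
bounded weights
\[
m_N(\xi)=\min\{\jb{\xi}^{2\sigma},N\},\qquad N\ge1,
\]
and write $m_N(D)$ for the corresponding Fourier multipliers.

\begin{prop}\label{bounds}
Let $\alpha>\frac12$, $\sigma>1+\frac d2$ and $M>0$. There is a constant
$K=K(M,\alpha,\sigma,d)>0$ such that, whenever $N\ge1$ and $U=(u,B)$,
$V=(v,b)$ have norm at most $M$ in $X^\sigma$,
\begin{align}
2\,|\langle Q(U,U),m_N(D)U\rangle|
&\le\|\Lambda^\alpha B\|_{H^\sigma}^2+K,\label{high}\\
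2\,|\langle Q(U,U)-Q(V,V),U-V\rangle|
&\le\|\Lambda^\alpha(B-b)\|_{L^2}^2+K\|U-V\|_{L^2}^2.\label{low}
\end{align}
\end{prop}

\begin{proof}[Proof of Proposition \ref{bounds}]
In each inequality we may assume that the right-hand side is finite. Since
$2\alpha>1$, the number $C_L=\sup_\xi(L\jb{\xi}-|\xi|^{2\alpha})$ is finite
for every $L>0$. Therefore
\begin{equation}\label{absorb}
L\,\|f\|_{H^{s+\frac12}}^2\le\|\Lambda^\alpha f\|_{H^s}^2+C_L\|f\|_{H^s}^2.
\end{equation}
This is the only use of the hypothesis $\alpha>\frac12$.

\vskip .1in
We begin with \eqref{high}. Write $m=m_N$ and $j=\nabla\times B$, and let
$\Gamma$ be the set $\{\xi+\eta+\zeta=0\}$ with the measure $d\eta\,d\zeta$.
By \eqref{skew}, \eqref{form} and Plancherel's theorem,
\begin{align*}
I:=2\langle Q(U,U),m(D)U\rangle
&=\langle Q(U,U),m(D)U\rangle-\langle Q(U,m(D)U),U\rangle\\
&=(2\pi)^{-\frac d2}\int_\Gamma\big(m(\zeta)-m(\eta)\big)\,q,
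\end{align*}
where, with all products extended complex-bilinearly,
\begin{align*}
q={}&i\big(\widehat B(\xi)\cdot\eta\big)
\big(\widehat B(\eta)\cdot\widehat u(\zeta)
+\widehat u(\eta)\cdot\widehat B(\zeta)\big)\\
&-i\big(\widehat u(\xi)\cdot\eta\big)\,\widehat U(\eta)\cdot\widehat U(\zeta)
-\big(\widehat j(\eta)\times\widehat B(\xi)\big)\cdot\widehat j(\zeta).
\end{align*}
The integral converges absolutely because $m$ is bounded, $\widehat U\in L^1$
and $U\in H^1$.

Both $\widehat u(\xi)$ and $\widehat B(\xi)$ are orthogonal to $\xi$, so their
products with $\eta$ equal their products with $-\zeta$. Consequently,
\begin{align*}
|q|\le{}&C\min\{|\eta|,|\zeta|\}\,
|\widehat U(\xi)|\,|\widehat U(\eta)|\,|\widehat U(\zeta)|\\
&+C\,|\eta|\,|\zeta|\,|\widehat B(\xi)|\,|\widehat B(\eta)|\,|\widehat B(\zeta)|.
\end{align*}
On $\Gamma$ we have $|\jb{\zeta}-\jb{\eta}|\le|\xi|$, and the mean value
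theorem gives
\[
|m(\zeta)-m(\eta)|\le|\jb{\zeta}^{2\sigma}-\jb{\eta}^{2\sigma}|
\le2\sigma\,|\xi|\max\{\jb{\eta},\jb{\zeta}\}^{2\sigma-1}.
\]
These two bounds are symmetric in $\eta$ and $\zeta$. At the cost of a factor
$2$, it is therefore enough to integrate their product over
$|\eta|\le|\zeta|$. Define scalar functions $f$ and $g$ by
\[
\widehat f(\xi)=\jb{\xi}\,|\widehat U(\xi)|,\qquad
\widehat g(\xi)=\jb{\xi}\,|\widehat B(\xi)|,
\]
so that $\|f\|_{H^s}=\|U\|_{H^{s+1}}$ and $\|g\|_{H^s}=\|B\|_{H^{s+1}}$. Then
\begin{align*}
|I|&\le C\int_\Gamma\jb{\zeta}^{2\sigma-2}
\widehat f(\xi)\widehat f(\eta)\widehat f(\zeta)
+C\int_\Gamma\jb{\zeta}^{2\sigma-1}
\widehat g(\xi)\widehat g(\eta)\widehat g(\zeta)\\
&\le C\,\|f^2\|_{H^{\sigma-1}}\|f\|_{H^{\sigma-1}}
+C\,\|g^2\|_{H^{\sigma-\frac12}}\|g\|_{H^{\sigma-\frac12}}\\
&\le CM^3+CM\,\|B\|_{H^{\sigma+\frac12}}^2.
\end{align*}
For the second line, integrate in $\eta$, which produces a convolution, and
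apply the Cauchy-Schwarz inequality in $\zeta$. The third line is
\eqref{square} with $r=\sigma-1$. Now \eqref{absorb} with $s=\sigma$ gives
\eqref{high}.

\vskip .1in
To prove \eqref{low}, let $W=(w,h)=U-V$. Then
\[
Q(U,U)-Q(V,V)=Q(U,W)+Q(W,V),
\]
and $\langle Q(U,W),W\rangle=0$ by \eqref{skew}. By \eqref{form}, and by
\eqref{prod} with $r=\sigma-1$ and $s=\frac12$,
\begin{align*}
|\langle Q(W,V),W\rangle|
&\le C\,\|\nabla V\|_{L^\infty}\|W\|_{L^2}^2
+\|(\nabla\times b)\times h\|_{H^{\frac12}}\|\nabla\times h\|_{H^{-\frac12}}\\
&\le CM\,\|W\|_{L^2}^2+CM\,\|h\|_{H^{\frac12}}^2.
\end{align*}
Hence \eqref{low} follows from \eqref{absorb} with $s=0$.
\end{proof}

\section{Existence and uniqueness}\label{sec:proof}

We now derive Theorem \ref{main} from Proposition \ref{bounds}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\J_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and set
$\|f\|_N^2=\int m_N|\widehat f|^2\,d\xi$. This norm is the $L^2$-norm when
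$N=1$ and increases to the $H^\sigma$-norm as $N\to\infty$.

We first record a linear energy identity. If $W=(w,h)\in C([0,T];L^2)$
satisfies $\partial_tW+AW=F$ with $F\in L^\infty([0,T];L^2)$, then for
$0\le t'\le t\le T$,
\begin{equation}\label{energy}
\|W(t)\|_N^2-\|W(t')\|_N^2+2\int_{t'}^t\|\Lambda^\alpha h\|_N^2\,d\tau
=2\int_{t'}^t\langle F,m_N(D)W\rangle\,d\tau.
\end{equation}
For $\J_nW$, which is Lipschitz in time with values in $L^2$, this follows by
differentiating the squared norm. We then let $n\to\infty$, using monotone
convergence in the dissipation integral and dominated convergence elsewhere.
In particular, the dissipation integral is finite.

\vskip .1in
\noindent{\it Stability and uniqueness.}
Suppose that $U,V\in C([0,T];L^2)$ are bounded by $M$ in $X^\sigma$ and
satisfy
\[
\partial_tU+AU=Q(U,U)+R,\qquad\partial_tV+AV=Q(V,V)+S,
\]
with errors $R,S\in L^\infty([0,T];L^2)$. By \eqref{Qbd}, we may apply
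\eqref{energy} with $N=1$ to $W=U-V$. Together with \eqref{low}, this gives
\[
\|W(t)\|_{L^2}^2\le\|W(0)\|_{L^2}^2
+\int_0^t\big((K+1)\|W\|_{L^2}^2+\|R-S\|_{L^2}^2\big)\,d\tau.
\]
By Gronwall's inequality,
\begin{equation}\label{stab}
\sup_{[0,T]}\|W\|_{L^2}^2\le e^{(K+1)T}
\Big(\|W(0)\|_{L^2}^2+\int_0^T\|R-S\|_{L^2}^2\,d\tau\Big).
\end{equation}
The case $R=S=0$ proves uniqueness in $L^\infty([0,T];H^\sigma)$.

\vskip .1in
\noindent{\it Existence.}
Let $M^2=\|U_0\|_{H^\sigma}^2+2$, take $K$ from Proposition \ref{bounds}, and
put $T_0=1/K$. Consider
\begin{equation}\label{app}
\partial_tU^n+AU^n=\J_nQ(U^n,U^n),\qquad U^n(0)=\J_nU_0.
\end{equation}
All Sobolev norms are equivalent on the Hilbert space $\J_nX^0$. By
\eqref{Qbd}, \eqref{app} is thus an ordinary differential equation in that
space with a bounded linear part and a bounded quadratic part. It has a
solution $U^n=(u^n,B^n)$, which continues as long as its norm stays bounded.

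Suppose that $t\le T_0$ and $\|U^n\|_{H^\sigma}\le M$ on $[0,t]$. Then
\eqref{energy} and \eqref{high}, with $N=(1+n^2)^\sigma$, give
\begin{equation}\label{unif}
\|U^n(t)\|_{H^\sigma}^2+\int_0^t\|\Lambda^\alpha B^n\|_{H^\sigma}^2\,d\tau
\le\|U_0\|_{H^\sigma}^2+Kt\le M^2-1.
\end{equation}
So the norm cannot reach $M$ by time $T_0$. Hence $U^n$ exists and satisfies
\eqref{unif} on all of $[0,T_0]$.

The function $U^n$ solves the equation in \eqref{eq} up to the error
\[
R^n=\J_nQ(U^n,U^n)-Q(U^n,U^n).
\]
By \eqref{Qbd} and $\sigma>2$,
\[
\|R^n\|_{L^2}\le n^{2-\sigma}\|Q(U^n,U^n)\|_{H^{\sigma-2}}
\le CM^2n^{2-\sigma}\to0
\]
uniformly on $[0,T_0]$. Also $\J_nU_0\to U_0$ in $L^2$. By \eqref{stab}, the
sequence $U^n$ is Cauchy in $C([0,T_0];X^0)$. Let $U=(u,B)$ be its limit. By
Fatou's lemma, $U$ satisfies \eqref{unif} for every $t\in[0,T_0]$.

Interpolation now gives $U^n\to U$ in $C([0,T_0];H^s)$ for all $s<\sigma$.
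Choosing $s\in(1+\frac d2,\sigma)$ in \eqref{Qbd}, we see that
$Q(U^n,U^n)+R^n\to Q(U,U)$ in $C([0,T_0];L^2)$. Finally, $AU^n\to AU$ in
$C([0,T_0];H^{-2\alpha})$. Therefore $U$ solves \eqref{eq}.

\vskip .1in
\noindent{\it Continuity in time.}
Applying \eqref{energy} and \eqref{high} to $U$ itself, we obtain
\[
\big|\,\|U(t)\|_N^2-\|U(t')\|_N^2\,\big|
\le\int_{t'}^t\big(3\|\Lambda^\alpha B\|_{H^\sigma}^2+K\big)\,d\tau.
\]
The integrand does not depend on $N$ and is integrable by \eqref{unif}.
Letting $N\to\infty$ shows that $\|U(t)\|_{H^\sigma}$ is continuous on
$[0,T_0]$. Since $U$ is bounded in $H^\sigma$ and continuous in $L^2$, it is
also weakly continuous in $H^\sigma$. In a Hilbert space, weak continuity and
continuity of the norm imply strong continuity. Thus
$U\in C([0,T_0];H^\sigma)$, and all assertions of the theorem are established.
\end{proof}

\appendix
\section{Products in Sobolev spaces}

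The two inequalities below are standard. Their proof is included to keep the
paper self-contained.

\begin{prop}
Let $r>\frac d2$. Then, with $C=C(r,s,d)$,
\begin{align}
\|fg\|_{H^s}&\le C\,\|f\|_{H^r}\|g\|_{H^s}&&\mbox{for }0\le s\le r,
\label{prod}\\
\|g^2\|_{H^s}&\le C\,\|g\|_{H^r}\|g\|_{H^s}&&\mbox{for }s\ge0.
\label{square}
\end{align}
\end{prop}

\begin{proof}
Since $\jb{\xi}^{-r}\in L^2$, the Cauchy-Schwarz inequality gives
$\|\widehat f\|_{L^1}\le C\|f\|_{H^r}$, and in particular
$H^r\subset L^\infty$. The Fourier transform of $fg$ is a constant multiple of
$\widehat f*\widehat g$, and
\[
\jb{\xi+\eta}^s\le2^s\max\{\jb{\xi}^s,\jb{\eta}^s\}.
\]
Bounding the maximum by the sum and using Young's inequality for $L^1*L^2$, we
get $\|g^2\|_{H^s}\le C\|\widehat g\|_{L^1}\|g\|_{H^s}$. This proves
\eqref{square}. If $s\le r$, the maximum is also at most
$\jb{\eta}^s+\jb{\xi}^r\jb{\eta}^{s-r}$, so Young's inequality gives
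\begin{align*}
\|fg\|_{H^s}
&\le C\,\|\widehat f\|_{L^1}\|g\|_{H^s}
+C\,\|f\|_{H^r}\|\jb{\eta}^{s-r}\widehat g\|_{L^1}\\
&\le C\,\|f\|_{H^r}\|g\|_{H^s}.\qedhere
\end{align*}
\end{proof}

\end{document}
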